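# Realizability of tropical curves in a plane, by division with remainder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Birkmeyer and Gathmann gave an algorithm deciding which tropical curves in the tropicalization of a plane come from algebraic curves in that plane. They showed that these curves form a closed polyhedral set. They also found an explicit criterion for curves in the standard tropical plane with one bounded edge, passing through the origin. We give short proofs of all three results. The binomial identities and the separate analysis of edge lengths behind their criterion are replaced by one division with remainder in one variable. The same argument settles the problem for all curves supported in two opposite cones, with any number of bounded edges.

## 1. Introduction

Let $K$ be an algebraically closed field of any characteristic. Let $F$ be the valued field of series $\sum_{k\in\mathbb R}a_kt^k$ over $K$ with well-ordered support. Let $X\subset\mathbb P^m$ be a plane defined over $K$ and contained in no coordinate hyperplane, with coordinate ring $R=K[x_0,\dots,x_m]/L$. Its tropicalization is the Bergman fan $\Sigma\subset\mathbb R^{m+1}/\mathbb R\mathbf 1$ of the rank three matroid of $x_0,\dots,x_m\in R$.

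A *tropical curve* is a finite, balanced, rational polyhedral complex of dimension one with positive integer weights, taken up to subdivision. Normalize the weighted direction vectors of its ends (unbounded edges) to have least coordinate $0$. They then sum to $d\cdot\mathbf 1$, where $d$ is the *degree*.

For a nonzero form $f\in R\otimes F$, let $\operatorname{Trop}_X(f)$ be the weighted tropicalization of the curve that $f$ cuts out on the part of $X$ in the torus. A tropical curve $C\subset\Sigma$ is *realizable* if $C=\operatorname{Trop}_X(f)$ for some $f$.

A *polyhedral family* is a family of tropical curves in $\Sigma$, parametrized by a closed polyhedron, with a fixed weighted graph and fixed edge directions. The vertices depend affinely on the parameter, and bounded edges may shrink to points. The space of degree $d$ curves in [BG] is glued from finitely many such families.

The explicit criterion concerns the *standard plane* $x_0+x_1+x_2+x_3=0$ and the opposite cones $\sigma_{12}=\operatorname{cone}(e_1,e_2)$ and $\sigma_{03}=\operatorname{cone}(e_0,e_3)$. Let $\Delta=\{(a,b)\in\mathbb N^2:a+b\le d\}$. Its *row* $j$ consists of the points with $a+b=d-j$. Given two sets $P,Q\subset\Delta$ and a point $\mu\in P$, let

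- $s_\mu$ be the number of the row containing $\mu$;
- $r_\mu$ and $n_\mu$ be the numbers of points of that row in $P$ and not in $P$, respectively;
- $l_\mu$ be the number of points of $Q$ in row $n_\mu$.

For a point of $Q$, exchange the roles of $P$ and $Q$.

**Theorem 1** (Birkmeyer–Gathmann).

**(i)** *Realizability is decided by a finite algorithm, using polyhedral computations and linear algebra over $K$. It produces a realizing form when one exists.*

**(ii)** *In every polyhedral family, the realizable curves form a finite union of closed polyhedra.*

**(iii)** *Let $X$ be the standard plane and $q,q'\ge0$. Let $C$ consist of the segment from $[0,q,q,0]$ to $[q',0,0,q']$, with ends in $\sigma_{12}$ attached to the first point and ends in $\sigma_{03}$ attached to the second. Let $P_3$ and $P_1$ be the Newton polygons of the projections of $C$ forgetting $x_3$ and $x_1$, recorded by the exponents of $x_1,x_2$ and of $x_0,x_3$, respectively. Form the numbers above from their lattice points. Then $C$ is realizable if and only if*
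$$
\begin{aligned}
l_\mu\ge r_\mu\ \text{ and }\ n_\mu q'\le s_\mu q&\quad\text{for every vertex $\mu$ of }P_3,\\
l_\mu\ge r_\mu\ \text{ and }\ n_\mu q\le s_\mu q'&\quad\text{for every vertex $\mu$ of }P_1.
\end{aligned}
$$

The case $q=q'=0$ shows that the conditions $l_\mu\ge r_\mu$ express the realizability of the recession fan.

### Previous work

Bogart–Katz [BK] and Brugallé–Shaw [BS] found obstructions for fan curves, and Birkmeyer–Gathmann–Schmitz [BGS] gave an algorithm for fan curves. Theorem 1 collects the main results of [BG]: Algorithm 3.19, Lemma 3.26, Propositions 3.27, 4.9 and 4.15, and Remark 4.16. Later work treats fan curves in algebraic families [T] and linear subspaces of codimension one [JMRS]. I know of no other proof of Theorem 1.

The proof of (i) in [BG] compares marked Newton subdivisions and treats classical lines separately. The proof of (iii) rests on a relation between coefficients, obtained by evaluating a fourfold binomial sum [BG, Lemma 4.5]. It then proves necessity and sufficiency for fans, then necessity and sufficiency of the length conditions, and treats zero lengths separately.

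### What is new

We work with one real-valued *height function* for each projection, a Legendre transform defined in §2. Its *essential* points are the slopes of the tropical polynomial defining the projected curve. This removes the subdivisions and the case distinctions from (i) and (ii).

The main simplification is in (iii). Its two kinds of conditions become a single inequality for the sublevel sets of the heights, and division with remainder shows that this inequality is necessary. The argument never uses the number of bounded edges, so it proves a stronger theorem.

**Theorem 2.** *Let $X$ be the standard plane and let $C\subset\sigma_{12}\cup\sigma_{03}$ be any tropical curve. Let $c,c':\Delta\to[0,\infty]$ be the height functions of its projections forgetting $x_3$ and $x_1$. Then $C$ is realizable if and only if $l_\mu\ge r_\mu$ for every essential point $\mu$ of $c$ or of $c'$. Here the numbers are formed from*
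$$P=\{c\le k\},\qquad Q=\{c'\le k\},\qquad k=\text{the height of }\mu .$$

Three ideas are taken from the earlier papers: the use of coordinate projections [BGS], the splitting of a form by powers of $t$ [BG], and the test polynomials in the sufficiency half of §4 [BG]. Everything we need about them is proved here.

## 2. Projections and heights

We use two foundational facts of tropical geometry, both also used in [BG].

**(F1) Plane curves** [M; MS, Chapter 3]. A *tropical polynomial of degree $d$* is a function $\varphi(y)=\min_\nu(b_\nu+\nu\cdot y)$ on $\mathbb R^3$. Here $\nu\in\mathbb N^3$, $|\nu|=d$, and the $b_\nu\in\mathbb R\cup\{\infty\}$ are not all infinite. Its weighted corner locus is a tropical curve in $\mathbb R^3/\mathbb R\mathbf 1$.

- The weighted directions of the ends determine the Newton polygon $\operatorname{conv}\{\nu:b_\nu<\infty\}$ up to translation. The curve has degree $d$ exactly when this polygon meets all three sides $\nu_i=0$.
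- Every plane tropical curve of degree $d$ is the corner locus of such a $\varphi$, unique up to an additive constant.
- Corner loci are additive, and they determine piecewise affine functions up to an affine summand.
- If the $b_\nu$ are the valuations of the coefficients of a ternary form $g$, we write $\varphi=\operatorname{trop}g$. Its corner locus is the tropicalization $\operatorname{Trop}(g)$.

**(F2) Push-forward** [ST; G, Theorem 13.17]. Tropicalization of cycles commutes with push-forward under homomorphisms of tori.

A *basis* is a set $A$ of three indices such that $R=K[x_i:i\in A]$. Write $f_A$ for $f$ expressed in these variables, and $p^A$ for the coordinate projection to $\mathbb R^A/\mathbb R\mathbf 1$. Recall that the maximal cones of $\Sigma$ are $\operatorname{cone}(e_G,e_H)$, where $G\subset H$ are flats of ranks one and two and $e_G=\sum_{i\in G}e_i$.

**Lemma 3.** *Let $C\subset\Sigma$ be a tropical curve, and let $f\in R\otimes F$ be a form divisible by no $x_i$. Then $\operatorname{Trop}_X(f)=C$ if and only if $\operatorname{Trop}(f_A)=p^A_*C$ for every basis $A$.*

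*Proof.* The projection $X\to\mathbb P^2$ given by $A$ is an isomorphism, and every component of $\{f=0\}$ meets the torus. So $\operatorname{Trop}(f_A)=p^A_*\operatorname{Trop}_X(f)$ by (F2). It remains to show that the cycle $D=C-\operatorname{Trop}_X(f)$ is zero if all $p^A_*D$ are zero.

For a flag $G\subset H$, choose $i\in G$, $j\in H\setminus G$ and $k\notin H$. Then $A=\{i,j,k\}$ is a basis, and $p^A$ is injective on $\operatorname{cone}(e_G,e_H)$. The interior points of this cone are the only points of $\Sigma$ with $y_i>y_j>y_k$, because $i$ spans $G$ and $i,j$ span $H$. An edge of $D$ in this interior could therefore not cancel in $p^A_*D$. So $D$ is supported on the rays of $\Sigma$.

Among these rays only $e_H$ has $y_i=y_j>y_k$, so $D$ vanishes on the rays of rank two. Among the remaining rays only $e_G$ has $y_i>y_j=y_k$, so $D=0$. ∎

This is [BG, Theorem 3.5], proved along the lines of [BGS]. The hypothesis on $f$ is tacit there, and $f=x_3$ on the standard plane shows that it is needed. It costs nothing, since removing a factor $x_i$ does not change $\operatorname{Trop}_X(f)$.

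Now fix $C\subset\Sigma$ of degree $d$. The normalized direction of an end lies in $\Sigma$, so its support is a proper flat and contains no basis. It therefore stays normalized under $p^A$, and $p^A_*C$ has degree $d$. Let $\varphi_A$ be the tropical polynomial of degree $d$ with corner locus $p^A_*C$ and $\varphi_A(0)=0$.

An *index* is a pair $\alpha=(A,\nu)$, where $A$ is a basis, $\nu\in\mathbb N^A$ and $|\nu|=d$. Define a linear functional $\lambda_\alpha$ on forms of degree $d$, and a *height* $c_\alpha$, by
$$
\lambda_\alpha(f)=\text{the coefficient of $x^\nu$ in }f_A,\qquad
c_\alpha=\sup_y\,\bigl(\varphi_A(y)-\nu\cdot y\bigr)\in[0,\infty].
$$
The expression in the supremum is invariant under adding multiples of $\mathbf 1$ to $y$, so we may set one coordinate of $y$ to $0$.

Call $\alpha$ *essential* if $\varphi_A(y)=c_\alpha+\nu\cdot y$ on a nonempty open set. By concavity, every affine piece of $\varphi_A$ is of this form. Hence $\varphi_A(y)=\min_\nu(c_{A,\nu}+\nu\cdot y)$.

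For a form $f$ of degree $d$ we have
$$
\operatorname{trop}f_A=\varphi_A\ \text{ for all }A
\iff
\begin{cases}
\operatorname{val}\lambda_\alpha(f)\ge c_\alpha&\text{for all }\alpha,\\
\operatorname{val}\lambda_\alpha(f)=c_\alpha&\text{for all essential }\alpha.
\end{cases}
\tag{1}
$$
Indeed, the inequalities say that $\operatorname{trop}f_A\ge\varphi_A$. The equalities say that each affine piece of $\varphi_A$ is one of the terms of $\operatorname{trop}f_A$.

## 3. The algorithm

Let $R_d$ be the space of forms of degree $d$ over $K$. For $k\in\mathbb R$ put
$$W_k=\{g\in R_d:\ \lambda_\beta(g)=0\text{ whenever }c_\beta>k\}.$$

**Proposition 4.** *The curve $C$ is realizable if and only if, for every essential $\alpha$, some $g_\alpha\in W_{c_\alpha}$ has $\lambda_\alpha(g_\alpha)\ne0$. Equivalently,*
$$
\lambda_\alpha\notin\operatorname{span}_K\{\lambda_\beta:c_\beta>c_\alpha\}\qquad\text{for every essential }\alpha.\tag{2}
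$$

*Proof.* Let $f$ realize $C$, with all factors $x_i$ removed. By Lemma 3 and (F1), $f$ has degree $d$ and each $\operatorname{trop}f_A-\varphi_A$ is constant. Write $f=\sum_kt^kf^{(k)}$ with $f^{(k)}\in R_d$, and scale $f$ so that the least exponent is $0$. Then $(\operatorname{trop}f_A)(0)=0$ for every $A$, so all the constants vanish. By (1), we can take $g_\alpha=f^{(c_\alpha)}$.

Conversely, given the $g_\alpha$, put
$$f=\sum_{\alpha\text{ essential}}\gamma_\alpha\,t^{c_\alpha}g_\alpha,\qquad\gamma_\alpha\in K.\tag{3}$$
Then $\operatorname{val}\lambda_\beta(f)\ge c_\beta$ for every $\beta$. For essential $\beta$, the coefficient of $t^{c_\beta}$ in $\lambda_\beta(f)$ is a nonzero linear form in the $\gamma_\alpha$. Since $K$ is infinite, we can make all these coefficients nonzero. Then $\operatorname{trop}f_A=\varphi_A$ for all $A$, by (1).

No $x_i$ divides $f$, because $i$ lies in some basis $A$ and the Newton polygon of $\varphi_A$ meets the side $\nu_i=0$. So $f$ realizes $C$ by Lemma 3. ∎

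**Proof of Theorem 1(i).** Compute each $\varphi_A$ from $p^A_*C$, using that the slope jumps across an edge by its weighted primitive normal. Compute the heights by linear programming, and test (2) by Gaussian elimination. If the test succeeds, (3) is a realization, and it involves only finitely many powers of $t$. ∎

As in [BG], an implementation takes curves with rational vertices as input. Proposition 4 holds for arbitrary real vertices.

## 4. Curves in two opposite cones

We now prove Theorem 2. Let $X$ be the standard plane and $C\subset\sigma_{12}\cup\sigma_{03}$.

### The heights

For $A=\{0,1,2\}$, use coordinates with $y_0=0$. Then $p^A$ maps $\sigma_{12}$ isomorphically onto the quadrant $y_1,y_2\ge0$, and maps $\sigma_{03}$ onto the ray spanned by $(-1,-1)$. So $p^A_*C$ consists of $C\cap\sigma_{12}$ and this ray. The weight of the ray is constant by balancing, and it equals $d$ by the definition of degree.

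The basis $\{3,1,2\}$ gives the same plane curve. These two bases therefore share one height function $c$ on $\Delta$, in terms of the exponents of $x_1,x_2$. Likewise the other two bases share a height function $c'$, in terms of the exponents of $x_0,x_3$. Everything we prove for $c$ holds for $c'$ by symmetry.

The slopes of $\varphi_A$ on the two sides of the ray lie in $\Delta$ and differ by $(d,-d)$. So they are $(d,0)$ and $(0,d)$, and $\varphi_A=d\min(y_1,y_2)$ outside the quadrant. In particular $c(d,0)=c(0,d)=0$. Outside the quadrant we also get
$$\varphi_A(y)-ay_1-by_2\le(d-a-b)\min(y_1,y_2)\le0\qquad\text{for }(a,b)\in\Delta,$$
while the left side vanishes at $y=0$. Therefore
$$c(a,b)=\sup_{y_1,y_2\ge0}\bigl(\varphi_A(y)-ay_1-by_2\bigr).$$
It follows that *$c$ is convex, is nonincreasing in $a$ and in $b$, and vanishes on row $0$.*

### The spaces $W_k$

Fix $k\ge0$. Regard $P=\{c\le k\}$ as a set of monomials in $x_1,x_2$, and $Q=\{c'\le k\}$ as a set of monomials in $x_0,x_3$. Let $M_j$ be the greatest common divisor of row $j$ of $P$, and $N_j$ that of row $j$ of $Q$. Set them equal to $0$ if the row is empty or $j>d$. Note that $M_0=N_0=1$.

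By convexity each row of $P$ is an interval. So row $j$ consists of all monomials of degree $d-j$ divisible by $M_j$. If it is nonempty, it has $d+1-j-\deg M_j$ points.

If $w$ lies in row $j+1$ of $P$, then $x_1w$ and $x_2w$ lie in row $j$ of $P$ by monotonicity, so $M_j$ divides $w$. Thus
$$M_0\mid M_1\mid M_2\mid\cdots,\qquad N_0\mid N_1\mid N_2\mid\cdots.\tag{4}$$

Expand $g\in R_d$ in the bases $\{0,1,2\}$ and $\{2,0,3\}$:
$$g=\sum_jx_0^j\,g_j(x_1,x_2)=\sum_ix_2^i\,h_i(x_0,x_3).\tag{5}$$
Then $g\in W_k$ means that $M_j\mid g_j$ and $N_i\mid h_i$ for all $i,j$, and that the same holds for the expansions with $x_3^j$ in place of $x_0^j$ and $x_1^i$ in place of $x_2^i$.

### The criterion

Let $\mu$ be an essential point of $c$, and take $k=c(\mu)$. Put $s=s_\mu$ and $n=n_\mu=\deg M_s$. Since $r_\mu=d+1-s-n\ge1$, the inequality $l_\mu\ge r_\mu$ says
$$N_n\ne0\quad\text{and}\quad\deg N_n\le s.\tag{6}$$
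By Proposition 4, it suffices to prove two statements. If (6) holds, then some $g\in W_k$ has nonzero coefficient at $\mu$ in both bases $\{0,1,2\}$ and $\{3,1,2\}$. If (6) fails, then $\mu$ does not occur in $g_s$ for any $g\in W_k$.

Both use the fact that *$\mu$ is not the midpoint of two distinct points of $P$.* Indeed, suppose $\mu\pm\delta\in P$. On an open set of $y$ we have
$$k+\mu\cdot y=\varphi_A(y)\le k+(\mu\pm\delta)\cdot y,$$
which forces $\delta=0$.

**Suppose (6) holds.** Choose a monomial $N$ in $x_0,x_3$ of degree $s$ that is divisible by $N_n$, and put
$$g=M_s\,N\,(x_1+x_2)^{d-s-n}=\pm M_s\,N\,(x_0+x_3)^{d-s-n}.$$
Expanded over $K[x_1,x_2]$ in powers of $x_0$ or of $x_3$, this has degree $s$ and all coefficients divisible by $M_s$. Expanded over $K[x_0,x_3]$ in powers of $x_2$ or of $x_1$, it has degree $n$ and all coefficients divisible by $N_n$. So $g\in W_k$ by (4).

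In the first two expansions the leading coefficient is $\pm M_s(x_1+x_2)^{d-s-n}$. It contains each endpoint of row $s$ of $P$ with coefficient $\pm1$. Since $\mu$ is not a midpoint, it is such an endpoint.

**Suppose (6) fails.** Then $s>0$, because $M_0=N_0=1$. Let $g\in W_k$. Denote by a bar the substitution
$$(x_0,x_1,x_2,x_3)=(v,\ 1-u,\ u,\ -1-v),$$
which respects the equation of $X$ and preserves the degrees of the nonzero $M_j$ and $N_i$. Then (5) becomes
$$\sum_j\bar g_j(u)\,v^j=\sum_iu^i\,\bar h_i(v).$$

For $h\in K[v]$, let $\ell(h)$ be the coefficient of $v^s$ in the remainder of $h$ on division by $\bar N_n$, or in $h$ itself if $N_n=0$. Since (6) fails, $\ell(v^s)=1$ and $\ell(v^j)=0$ for $j<s$. By (4), $\ell(\bar h_i)=0$ for $i\ge n$. Applying $\ell$ gives
$$\bar g_s(u)+\sum_{j>s}\ell(v^j)\,\bar g_j(u)=\sum_{i<n}\ell(\bar h_i)\,u^i.$$
The left side is divisible by $\bar M_s$, which has degree $n$. The right side has degree less than $n$. So both sides vanish, and (4) shows that $\bar M_{s+1}$ divides $\bar g_s$. Comparing orders of vanishing at $u=0$ and $u=1$, we get $M_{s+1}\mid g_s$.

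Suppose the monomial $\mu$ occurs in $g_s$. Then $M_{s+1}$ is nonzero and divides $\mu$. Its degree is less than $d-s=\deg\mu$, so it divides $\mu/x$ for some $x\in\{x_1,x_2\}$. Hence $\mu/x\in P$. Also $\mu x\in P$ by monotonicity, as $s>0$. This makes $\mu$ a midpoint, a contradiction. Theorem 2 follows. ∎

### One bounded edge

**Proof of Theorem 1(iii).** For $A=\{0,1,2\}$, the curve $p^A_*C$ is a fan with apex $(q,q)$. So
$$\varphi_A(y)=dq+\min_{\nu\in P_3}\nu\cdot\bigl(y-(q,q)\bigr).$$
Hence the essential points of $c$ are the vertices of $P_3$, and $c$ equals $jq$ on row $j$ of $P_3$ and $\infty$ outside $P_3$. Likewise $c'$ equals $jq'$ on row $j$ of $P_1$ and $\infty$ outside $P_1$.

A vertex $\mu$ of $P_3$ has height $k=s_\mu q$, and its row in $\{c\le k\}$ is its whole row in $P_3$. Row $n_\mu$ of $\{c'\le k\}$ is row $n_\mu$ of $P_1$ if $n_\mu q'\le s_\mu q$, and is empty otherwise. So the inequality of Theorem 2 at $\mu$ is exactly the pair of inequalities in (iii). The vertices of $P_1$ are symmetric. ∎

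**Example with five bounded edges.** Let $C$ be the conic given in $\sigma_{12}$ by the corner locus of $\min(2y_1,2y_2,a+y_1,b+y_2,h)$, where $0<a<b<h/2$. In $\sigma_{03}$ use the same formula in $y_0,y_3$, with parameters $0<a'<b'<h'/2$. The only essential points with $n_\mu\neq0$ are $x_1$ and $x_0$, of heights $a$ and $a'$. They give the conditions $a'\le a$ and $a\le a'$. So $C$ is realizable exactly when $a=a'$.

## 5. The realizable locus

**Proof of Theorem 1(ii).** Let $(C_\pi)_{\pi\in\Pi}$ be a polyhedral family. Call a set *semilinear* if it is a finite Boolean combination of half-spaces. By Fourier–Motzkin elimination, quantifying over real variables preserves semilinearity.

We first show that the heights vary continuously and semilinearly. Extend each edge at each vertex to a ray from that vertex. The two rays obtained from a bounded edge add up to that edge plus the line through it. So, as a cycle, $C_\pi$ is the sum of the stars of its vertices minus the weighted lines through its bounded edges. This remains true when lengths vanish. Each star and each line is a fixed balanced fan, translated by an affine function of $\pi$.

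Push this decomposition forward by $p^A$ and set one coordinate of $y$ to $0$. By (F1), $p^A_*C_\pi$ is the corner locus of a function
$$\psi(\pi,y)=\sum_i\pm\,\theta_i\bigl(y-w_i(\pi)\bigr),$$
with fixed tropical polynomials $\theta_i$ and affine maps $w_i$. Thus $\varphi_A-\psi$ is affine in $y$.

Changing $\pi$ changes $\psi$ by a bounded function of $y$, since the $\theta_i$ are Lipschitz. It also changes $\varphi_A$ by a bounded function, since the Newton polygon is fixed. So the linear part $\xi$ of $\varphi_A-\psi$ does not depend on $\pi$, and
$$\varphi_A(\pi,y)=\psi(\pi,y)-\psi(\pi,0)+\xi\cdot y.$$
This is piecewise affine in $(\pi,y)$, and Lipschitz in $\pi$ uniformly in $y$. Hence each $c_\alpha$ is either identically $\infty$ on $\Pi$, or finite and continuous with semilinear graph.

An index $(A,\nu)$ is essential if and only if some $y$ satisfies $c_{A,\nu}+\nu\cdot y<c_{A,\nu'}+\nu'\cdot y$ for all $\nu'\ne\nu$. This is an open semilinear condition on $\pi$. By (2), the non-realizable locus is the union of the sets
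$$\{\pi\in\Pi:\ \alpha\text{ is essential, and }c_\beta>c_\alpha\text{ for all }\beta\in S\}$$
over the finitely many pairs $(\alpha,S)$ with $\lambda_\alpha\in\operatorname{span}\{\lambda_\beta:\beta\in S\}$. It is therefore open in $\Pi$ and semilinear. Its complement is closed and semilinear, and so is a finite union of closed polyhedra. ∎

## References

- **[BG]** A. L. Birkmeyer, A. Gathmann, *Realizability of tropical curves in a plane in the non-constant coefficient case*, arXiv:1412.3035.
- **[BGS]** A. L. Birkmeyer, A. Gathmann, K. Schmitz, *The realizability of curves in a tropical plane*, Discrete Comput. Geom. 57 (2017); arXiv:1307.5686.
- **[BK]** T. Bogart, E. Katz, *Obstructions to lifting tropical curves in surfaces in 3-space*, arXiv:1101.0297.
- **[BS]** E. Brugallé, K. Shaw, *Obstructions to approximating tropical curves in surfaces via intersection theory*, arXiv:1110.0533.
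- **[G]** W. Gubler, *A guide to tropicalizations*, in Algebraic and Combinatorial Aspects of Tropical Geometry, Contemp. Math. 589, AMS, 2013.
- **[JMRS]** P. Jell, H. Markwig, F. Rincón, B. Schröter, *Moduli spaces of codimension-one subspaces in a linear variety and their tropicalization*, arXiv:2003.02660.
- **[M]** G. Mikhalkin, *Decomposition into pairs-of-pants for complex algebraic hypersurfaces*, Topology 43 (2004).
- **[MS]** D. Maclagan, B. Sturmfels, *Introduction to Tropical Geometry*, Graduate Studies in Mathematics 161, AMS, 2015.
- **[ST]** B. Sturmfels, J. Tevelev, *Elimination theory for tropical varieties*, Math. Res. Lett. 15 (2008); arXiv:0704.3471.
- **[T]** P. Tripoli, *An algorithm for the tropical realizability problem for families of curves*, arXiv:1803.04491.
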